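\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\z}{\zeta}
\newcommand{\no}{\noindent}

\begin{document}
\title{Local extension of holomorphic mappings in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\no A basic problem in several complex variables is to decide when a holomorphic mapping between two domains
continues past a real analytic part of the boundary. Shafikov and Verma \cite{SV2} solved a local form of this
problem in $\C^2$ in three situations, which they treat one after another. This article gives a single short
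argument for all three. It also shows that the assumptions of pseudoconvexity, boundedness and properness that
distinguish them can be dropped. The result is:

\begin{thm}\label{main}
Let $f : D \to D'$ be a holomorphic mapping between domains in $\C^2$, not necessarily bounded. Let
$M \subset \pa D$ and $M' \subset \pa D'$ be relatively open, smooth real analytic and of finite type, and let
$p \in M$. Assume that
\begin{enumerate}
\item[(a)] $cl_f(U \cap M) \cap D' = \emptyset$ for some neighbourhood $U$ of $p$, and
\item[(b)] $cl_f(p)$ contains a point $p' \in M'$.
\end{enumerate}
Then $f$ extends holomorphically to a neighbourhood of $p$.
\end{thm}

\no Here the cluster set $cl_f(q)$ consists of all limits of $f(z^j)$ with $z^j \in D$, $z^j \to q$, and
$cl_f(E)$ is the union of these sets over $q \in E$. As in \cite{SV2}, each domain lies locally on one side of its
hypersurface, and the point at infinity counts as a cluster value. Thus $cl_f(p)$ is never empty, and each of the
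conditions below implies (b). This gives Theorem~1.1 of \cite{SV2}:

\begin{cor}[Shafikov--Verma]\label{SV}
Theorem~\ref{main} remains true when {\rm (b)} is replaced by any one of the following:
\begin{enumerate}
\item[(i)] $M$ is strongly pseudoconvex at $p$, and $cl_f(p)$ meets $M'$.
\item[(ii)] $M$ is pseudoconvex near $p$, and $cl_f(p)$ is a bounded subset of $M'$.
\item[(iii)] $f$ is proper, $D$ is bounded, and $cl_f(M) \subset M'$.
\end{enumerate}
\end{cor}

\no Neither (a) nor (b) can be omitted. In the next two examples $D$ is the unit ball, $M = \pa D$, $M' = \pa D'$
and $p = (0,1)$.

\medskip

\no {\it Example 1:} The Cayley transform $f(z) = (z_1, 1 + z_2)/(1 - z_2)$ maps $D$ biholomorphically onto
$D' = \{\Re w_2 > |w_1|^2\}$. It satisfies (a), but $cl_f(p) = \{\infty\}$.

\medskip

\no {\it Example 2:} The mapping $f(z) = \big(0, \exp \frac{z_2 + 1}{z_2 - 1}\big)$ takes $D$ into $D' = D$, and
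$cl_f(p)$ is the closed disc $\{w_1 = 0, \, |w_2| \le 1\}$. So (b) holds, but $f$ has no limit at $p$.

\medskip

The background is as follows. Diederich and Pinchuk proved that proper mappings between bounded real analytic
domains in $\C^2$ extend holomorphically \cite{DP1}, and that continuous CR mappings between real analytic
hypersurfaces of finite type do so too \cite{DP2}; for the latter problem in $\C^2$ see also Huang \cite{H}. The
point of \cite{SV1} and \cite{SV2} is to obtain local results without assuming continuity. The proof in \cite{SV2}
stratifies $M$ and $M'$ by their Levi forms and goes through the possible positions of $p$ and $p'$. It combines
\cite{DP1}, \cite{DP2} and \cite{SV1} with continuation along Segre varieties and several theorems on removable
singularities of analytic sets. We replace all of this by a direct proof that $f$ is continuous up to $M$ near $p$,
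followed by one application of \cite{DP2}.

\medskip

The closest work in method is that of Edigarian \cite{E}, who recently proved the extension theorem for proper
mappings between bounded real analytic domains in $\C^n$. Our plan is his: compare the boundary distances of $z$
and $f(z)$ by an iteration, estimate analytic discs that stay near the target boundary, integrate as in the
classical proofs of continuity \cite{R}, \cite{DF}, and apply \cite{DP2}. Our recursion for the distances has the
same form as his. His proof of it takes symmetric functions and traces over the finite fibres of a proper mapping,
and uses the boundedness of both domains. These tools are not available in Theorem~\ref{main}. The new step here is
Proposition~\ref{halve}, which obtains the recursion from the maximum principle for the difference between $f$ and
a translate of $f$.

\medskip

We end the introduction by fixing notation. For a smooth real function $u$ and $v \in \C^2$ write
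\[
\pa u(v) = \sum_j u_{z_j} v_j, \qquad H_u(v) = \sum_{j,k} u_{z_j \ov z_k} v_j \ov v_k .
\]
Let $\rho$ be a defining function for $M$ near $p$, let $L$ be a smooth $(1,0)$ vector field of unit length with
$L\rho = 0$ in a neighbourhood of $p$ in $\C^2$, and let $\la_0 = H_\rho(L)$ be the Levi form. In $\C^2$ the usual
notions of finite type agree (see \cite{BG}, \cite{BER}): they say that some iterated bracket of $\Re L$ and
$\Im L$ is not complex tangential at $p$. On $M$, the component of $[L, \ov L]$ transverse to the complex tangent
is a multiple of $\la_0$. By induction, the transverse component of any iterated bracket lies in the ideal
generated by $\la_0$ and its iterated derivatives along $\Re L$ and $\Im L$. Hence there are $m \ge 0$ and real
functions $\la_1, \ldots, \la_m$ with
\begin{equation}\label{type}
\la_j \in \{ \Re (L \la_{j-1}), \, \Im (L \la_{j-1}) \} \quad (1 \le j \le m), \qquad \la_m(p) \ne 0 .
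\end{equation}
Objects attached to the target carry a prime, and $\Delta$ is the unit disc.

\section{Remarks on the proof}

\no Apart from textbook facts, the only result used without proof is the following.

\begin{thm}[Diederich--Pinchuk \cite{DP2}]\label{DP}
Let $N, N'$ be closed, smooth real analytic hypersurfaces of finite type in open subsets of $\C^2$. Every continuous
CR mapping $N \to N'$ extends holomorphically to a neighbourhood of $N$.
\end{thm}

\no This is a substantial theorem, but it takes continuity as a hypothesis. It is used for the same purpose in
\cite[Sections 4.4 and 5.1]{SV2}, in subcases where continuity is at hand. What has to be shown is that continuity
always holds.

\begin{prop}\label{limit}
Under the hypotheses of Theorem~\ref{main}, $f(z) \to p'$ as $z \to p$ in $D$.
\end{prop}

After translations and unitary changes of coordinates, $p = p' = 0$, and near the origin $D = \{\rho > 0\}$ and
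$M = \{\rho = 0\}$, where
\[
\rho(z) = \Re z_2 - h(z_1, \Im z_2), \qquad h(0) = 0, \quad dh(0) = 0 .
\]
Note that $\rho$ is positive inside $D$. With $\nu = (0,1)$ we have $\rho(z + t\nu) = \rho(z) + t$ for real $t$.
Describe $D'$ and $M'$ in the same way by a function $\rho'$. Fix a ball $B = \{|z| < R_0\}$ with $\ov B \subset U$,
so small that these descriptions hold near $\ov B$, that $\rho$ and $\rho'$ are $2$-Lipschitz on $\ov B$, and that
$\la_m$ and its counterpart for $M'$ have no zeros on $\ov B$. For $\ep > 0$ and $R \le R_0$ put
\[
S_\ep = \{ z \in B : |\rho(z)| < \ep \}, \qquad S'_\ep = \{ w \in B : |\rho'(w)| < \ep \},
\]
\[
W(R) = \{ z \in D : |z| < R, \ |f(z)| < R \}.
\]
Call a triple $(R, \eta, \ep)$ with $0 < R \le R_0$ and $0 < \eta < \ep$ {\it admissible} if
\begin{equation}\label{adm}
z \in W(R), \ \ \rho(z) \le 2\eta \quad \Longrightarrow \quad f(z) \in S'_\ep .
\end{equation}

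By (a) and compactness, $(R_0, \eta, \ep)$ is admissible once $\eta$ is small enough, and the problem is to say how
small. Section~3 shows that \eqref{adm} gives an estimate $\|df\| \le 6\ep^\gamma/\rho$ for a fixed $\gamma > 0$.
Section~4 shows that $\ep$ can be halved at the cost of multiplying $\eta$ by a fixed power of $\ep$ and decreasing
$R$ slightly. In Section~5 this is iterated, and the resulting bound for $\|df\|$ turns out to be integrable up to
$M$. The sign of the Levi form plays no role at any stage.

\section{Analytic discs near $M'$ are small}

\no Peak functions need not exist at points of $M$ or $M'$, but approximate ones exist on the thin strips $S_\ep$
and $S'_\ep$. For pseudoconvex boundaries, bounded functions with large Hessian on such strips are due to Catlin
\cite{Ca}. The induction below is modelled on Kohn's multipliers \cite{K}.

\begin{prop}\label{strip}
There is $\gamma \in (0,1)$ with the following property. Let $\ep > 0$ be small and put $s = \ep^\gamma$. Then for
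every $a \in \C^2$ there is a smooth plurisubharmonic function $\psi_a$ on $S_\ep$ such that
\begin{equation}\label{psi}
\left| \psi_a(z) + \frac{|z - a|^2}{s^2} \right| \le s, \qquad z \in S_\ep .
\end{equation}
There are functions $\psi'_a$ on $S'_\ep$ with the same properties.
\end{prop}

\begin{proof}
All estimates are on $S_\ep$, and $C$ denotes constants independent of $\ep$. Let $v$ be a unit vector and put
$y = |\pa \rho(v)|$. Since $|\rho_{z_2}| \ge 1/2$, the component of $v$ orthogonal to $L$ has length at most $2y$.
Together with \eqref{type} this gives
\begin{equation}\label{dec}
|H_\rho(v) - \la_0| \le Cy, \qquad |\la_j| \le |L\la_{j-1}| \le |\pa \la_{j-1}(v)| + Cy .
\end{equation}
Put $\delta_0 = \ep^{1/2}$ and $\delta_j = \delta_{j-1}^{1/3}$. We construct smooth functions
$\phi_0, \ldots, \phi_m$ such that, for all unit vectors $v$,
\begin{equation}\label{ind}
|\phi_j| \le C\delta_j, \qquad H_{\phi_j}(v) \ge \la_j^2 + y^2 - C\delta_j .
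\end{equation}
Take $\phi_0 = \la_0 \rho + \rho^2/\delta_0$. As $|\rho| < \delta_0^2$, the first part of \eqref{dec} gives
\[
H_{\phi_0}(v) \ge \la_0^2 - Cy + 2y^2/\delta_0 - C\delta_0 .
\]
Since $Cy \le y^2/\delta_0 + C^2\delta_0$, this proves \eqref{ind} for $j = 0$.

Given $\phi_{j-1}$, write $\mu = \la_{j-1}$ and $\delta = \delta_j$, so that $\delta_{j-1} = \delta^3$. Fix a
constant $A \ge 1$ that bounds $|\pa \mu(v)|^2$ on $\ov B$, and set
\[
\chi = A\delta^{-2} \phi_{j-1} - \delta^2 \cos(\mu/\delta).
\]
Then $|\chi| \le C\delta$, and the inequality $\cos x \ge 1 - x^2$ gives
\begin{align*}
H_\chi(v) &= A\delta^{-2} H_{\phi_{j-1}}(v) + \cos(\mu/\delta) |\pa\mu(v)|^2 + \delta \sin(\mu/\delta) H_\mu(v) \\
&\ge A\delta^{-2}(\mu^2 + y^2) + |\pa\mu(v)|^2 - A\delta^{-2}\mu^2 - C\delta \\
&\ge |\pa\mu(v)|^2 + y^2 - C\delta .
\end{align*}
By the second part of \eqref{dec}, a fixed multiple of $\chi$ serves as $\phi_j$.

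Now $\la_m^2$ has a positive lower bound on $\ov B$. So for small $\ep$ a fixed multiple $\phi$ of $\phi_m$
satisfies $H_\phi(v) \ge 1$ and $|\phi| \le C\delta_m$. Choose $\gamma > 0$ with $3\gamma < 1/(2 \cdot 3^m)$. Then
$|\phi| \le s^3$ for small $\ep$, and
\[
\psi_a(z) = s^{-2} \big( \phi(z) - |z - a|^2 \big)
\]
has the required properties. Any smaller $\gamma > 0$ works as well, so one value serves for both $M$ and $M'$.
\end{proof}

Fix $\ep_0 > 0$ so small that Proposition~\ref{strip} holds for all $\ep \le \ep_0$, that
\begin{equation}\label{small}
\ep_0^\gamma < \frac{1}{400}, \qquad 5 \sum_{k \ge 0} (2^{-k} \ep_0)^\gamma < \frac{R_0}{2},
\end{equation}
and that
\begin{equation}\label{square}
\frac{\pa^2 (\rho')^2}{\pa w_2 \, \pa \ov w_2} = 2|\rho'_{w_2}|^2 + 2\rho' \rho'_{w_2 \ov w_2} > 0
\quad \text{on } S'_{\ep_0}.
\end{equation}
The last condition can be met because $|\rho'_{w_2}| \ge 1/2$. From now on $\ep \le \ep_0$ and $s = \ep^\gamma$, so
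that an admissible triple satisfies $\eta < \ep < s < 1/400$.

The next lemma is proved by Sibony's method of estimating the Kobayashi metric \cite{Si}. It needs no bound on $f$.

\begin{lem}\label{schwarz}
Let $(R, \eta, \ep)$ be admissible, and let $z \in W(R - 3s)$ satisfy $\rho(z) \le \eta$. Then
\[
|f(z + v) - f(z)| \le \frac{6s|v|}{\rho(z)} \qquad \text{whenever } |v| \le \frac{\rho(z)}{16}.
\]
In particular, $\|df(z)\| \le 6s/\rho(z)$.
\end{lem}

\begin{proof}
Fix a unit vector $v_0$. For $\z \in \Delta$ the point $z + \frac12 \rho(z) \z v_0$ has norm less than $R$, and
$0 < \rho < 2\eta$ there. So we may define on $\Delta$
\[
g(\z) = f\big(z + \tfrac12 \rho(z) \z v_0\big), \qquad x(\z) = |g(\z) - g(0)|/s ,
\]
and we may assume that $g$ is not constant. Where $x < 3$ we have $|g| < R$, and hence $g \in S'_\ep$ by
\eqref{adm}. Thus
\[
u = \log x + \psi'_{g(0)} \circ g
\]
is subharmonic on $\{x < 3\}$, and by \eqref{psi} it differs from $\log x - x^2$ by at most $s$. It follows that
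$u < 0$, that $u > -2$ near $\{x = 1\}$, and that $u < -2$ near $\{x = 2\}$. Therefore
\[
V = \begin{cases} u & \text{where } x \le 1, \\ \max(u, -2) & \text{where } 1 < x < 2, \\
-2 & \text{where } x \ge 2 \end{cases}
\]
is a negative subharmonic function on all of $\Delta$. As $V - \log|\z|$ is bounded above near $0$, the maximum
principle gives $V \le \log|\z|$. If $0 < |\z| \le 1/8$, then $V(\z) < -2$, which forces $x(\z) \le 1$. Consequently
$\log x(\z) \le \log|\z| + 1 + s$, and so $x(\z) \le 3|\z|$. This is the assertion for
$v = \frac12 \rho(z) \z v_0$.
\end{proof}

\section{Proof of Theorem 1.1 -- The boundary distances}

\no Suppose that a point very close to $M$ has its image at distance about $\ep$ from $M'$. By (a), $f$ must then
change by about $\ep$ under a very short translation. On the other hand, Lemma~\ref{schwarz} says that the same
translation hardly changes $f$ at depth $\eta$. We show that these two facts are incompatible by a two-constants
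argument on a level set of the first component of $f = (f_1, f_2)$. The functions $\psi_a, \psi'_a$ localize the
argument, as peak functions do in \cite{FR} and \cite{Su}. The use of inward translates to produce plurisubharmonic
functions is familiar from \cite{De}.

\begin{prop}\label{halve}
If $(R, \eta, \ep)$ is admissible and $R > 5s$, then the triple $(R - 5s, \, \ep^{64}\eta, \, \ep/2)$ is admissible.
\end{prop}

\begin{proof}
If not, there is $b \in W(R - 5s)$ with $\rho(b) \le 2\ep^{64}\eta$ and $\rho'(f(b)) \ge \ep/2$. On the closed ball
of radius $\ep/8$ about $f(b)$ we have $\rho' \ge \ep/4$, so this ball lies in $D'$. The segment $b - t\nu$,
$0 \le t < \rho(b)$, lies in $D$ and ends on $U \cap M$. By (a) its image cannot remain in that ball. Hence there is
a point $a = b - t\nu$ of the segment with
\begin{equation}\label{ab}
0 < t < 2\ep^{64}\eta, \qquad |f(b) - f(a)| = \ep/8, \qquad \rho'(f(a)) \ge \ep/4 .
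\end{equation}
Note that $a, b \in W(R - 4s)$. The translate $\tilde f(z) = f(z + t\nu)$ is holomorphic on
$\Omega = D \cap \{|z| < R - s\}$, and $\tilde f(a) = f(b)$. For $z \in \Omega$ put
\[
\Phi(z) = |z - a|^2 + |f(z) - f(a)|^2 + |\tilde f(z) - f(b)|^2 .
\]
Let $Z = \{ z \in \Omega : f_1(z) = f_1(a) \}$ and
\begin{equation}\label{K}
K = \big\{ z \in Z : \Phi(z) \le s^2, \ \ \rho(z) \le \eta, \ \ \rho'(f(z)) \ge \ep/8 \big\}.
\end{equation}
Then $a \in K$. If $z \in K$, the first inequality in \eqref{K} puts both $z$ and $z + t\nu$ in $W(R - 3s)$, and the
second gives $\rho \le 2\eta$ at both points. By \eqref{adm}, and since $\eta < \ep$,
\begin{equation}\label{in}
z \in S_\ep, \qquad f(z) \in S'_\ep, \qquad \tilde f(z) \in S'_\ep \qquad \text{for } z \in K.
\end{equation}
The third inequality confines $f(K)$ to a compact subset of $D'$, so by (a) the closure of $K$ does not meet $M$.
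Thus $\ov K \subset \Omega$. As $K$ is closed in $\Omega$, it is compact.

\medskip

By \eqref{in} and \eqref{square}, the functions
\begin{align*}
u_1(z) &= \frac{\log |\tilde f(z) - f(z)|}{64 \log(1/\ep)}, \\
u_2(z) &= \ep^{-2} \rho'\big(f_1(a), f_2(z)\big)^2, \\
u_3(z) &= \psi_a(z) + \psi'_{f(a)}(f(z)) + \psi'_{f(b)}(\tilde f(z))
\end{align*}
are plurisubharmonic in a neighbourhood of $K$. On $K$ we have $|\tilde f - f| \le 2s + \ep/8 < 1$, and so
\[
u_1 < 0, \qquad u_2 = \ep^{-2} (\rho' \circ f)^2 < 1, \qquad |u_3 + \Phi/s^2| \le 3s .
\]
Let $u = u_1 + u_2 + u_3$. Since $\ep/8 > \ep^2$, it follows from \eqref{ab} that
\begin{equation}\label{centre}
u(a) \ge -\tfrac{1}{32} + \tfrac{1}{16} - 3s = \tfrac{1}{32} - 3s .
\end{equation}

\medskip

Among the points where $u$ attains its maximum on $K$, choose one, say $z^*$, of largest norm. Then equality holds
at $z^*$ in one of the three inequalities in \eqref{K}. Otherwise $K$ would contain a neighbourhood of $z^*$ in $Z$.
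As $Z$ is the zero set of a holomorphic function of two variables, $K$ would then contain a non-constant analytic
disc centred at $z^*$. On this disc $u$ would be constant, so $|z|^2$ would have a maximum at the centre, which is
impossible. We check the three equalities in turn.
\begin{enumerate}
\item If $\Phi(z^*) = s^2$, then $u_3(z^*) \le -1 + 3s$, and so $u(z^*) \le 3s$.
\item If $\rho(z^*) = \eta$, then Lemma~\ref{schwarz} applies with $v = t\nu$ and gives
\[
|\tilde f(z^*) - f(z^*)| \le 6st/\eta \le \ep^{64}.
\]
Hence $u_1(z^*) \le -1$, and again $u(z^*) \le 3s$.
\item If $\rho'(f(z^*)) = \ep/8$, then $u_2(z^*) = \frac{1}{64}$, and so $u(z^*) \le \frac{1}{64} + 3s$.
\end{enumerate}
Since $6s < 1/64$, comparison with \eqref{centre} gives $u(z^*) < u(a)$ in every case. This contradicts the choice
of $z^*$.
\end{proof}

\section{Proof of Theorem 1.1 -- Continuity and extension}

\subsection{Proof of Proposition \ref{limit}}
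There is $\eta_0$ for which $(R_0, \eta_0, \ep_0)$ is admissible. Otherwise there would be points $z^j \in W(R_0)$
with $\rho(z^j) \to 0$ and $\rho'(f(z^j)) \ge \ep_0$. A subsequence of $(z^j, f(z^j))$ would then converge to a
point of $(U \cap M) \times D'$, contrary to (a). Define
\[
\ep_k = 2^{-k}\ep_0, \qquad \eta_{k+1} = \ep_k^{64} \eta_k, \qquad R_{k+1} = R_k - 5\ep_k^\gamma .
\]
By \eqref{small} every $R_k$ exceeds $R_0/2$, and by Proposition~\ref{halve} every $(R_k, \eta_k, \ep_k)$ is
admissible. Let $\omega(t) = 6\ep_k^\gamma$ for $\eta_{k+1} < t \le \eta_k$. Lemma~\ref{schwarz} gives
\begin{equation}\label{df}
\|df(z)\| \le \frac{\omega(\rho(z))}{\rho(z)} \qquad \text{for } z \in W(R_0/2), \ \rho(z) \le \eta_0 .
\end{equation}
The function $\omega$ is non-decreasing, tends to $0$ at $0$, and satisfies
\[
\int_0^{\eta_0} \frac{\omega(t)}{t} \, dt = \sum_{k \ge 0} 6\ep_k^\gamma \cdot 64 \log \frac{1}{\ep_k} < \infty .
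\]
Therefore
\[
\ell(\sigma) = \omega(6\sigma) + 2\int_0^{6\sigma} \frac{\omega(t)}{t} \, dt
\]
tends to $0$ with $\sigma$.

\medskip

It remains to apply the Hardy--Littlewood argument. Let $\sigma > 0$ be so small that
$6\sigma < \min(\eta_0, R_0/2)$ and $\ell(\sigma) < R_0/4$. Take $a, b \in D$ with $|a|, |b| < \sigma$ and
$|f(a)| < R_0/4$, and join them by the polygonal path with vertices
\[
a, \qquad a + 4\sigma\nu, \qquad b + 4\sigma\nu, \qquad b .
\]
On the first and last sides $\rho$ varies at unit speed within $(0, 6\sigma)$. The middle side has length less than
$2\sigma$, and $2\sigma < \rho < 6\sigma$ on it. In particular the path lies in $D \cap \{|z| < R_0/2\}$. By
\eqref{df}, any initial part of the path on which $|f| < R_0/2$ has an image of length at most
$\ell(\sigma) < R_0/4$. Hence $|f|$ never reaches $R_0/2$ on the path, and $|f(b) - f(a)| \le \ell(\sigma)$. By (b)
we may choose $a$ with $|f(a)|$ arbitrarily small. Thus
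\begin{equation}\label{final}
|f(b)| \le \ell(\sigma) \qquad \text{for all } b \in D \text{ with } |b| < \sigma ,
\end{equation}
and the proposition follows on letting $\sigma \to 0$. \qed

\subsection{The extension across $p$}
Fix $\sigma$ as above, and let $N = M \cap \{|z| < \sigma\}$. For $q \in N$, \eqref{final} shows that $cl_f(q)$ is a
non-empty subset of $B \cap \ov{D'}$, and by (a) it lies in $B \cap M'$. So the hypotheses of Theorem~\ref{main} hold
at $q$, and by Proposition~\ref{limit} the mapping $f$ has a limit in $B \cap M'$ at $q$. These limits extend $f$
continuously to $D \cup N$.

On $N$ the extension is a locally uniform limit of the holomorphic mappings $f(z + t\nu)$ as $t \downarrow 0$, so it
is a continuous CR mapping $N \to B \cap M'$. Theorem~\ref{DP} provides a holomorphic mapping $F$ near $N$ with
$F = f$ on $N$. Near $p$, the difference $F - f$ is holomorphic in $D$ and has boundary values zero on $N$, so it
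vanishes by the boundary uniqueness theorem. Thus $F$ extends $f$ across $p$, and Theorem~\ref{main} is proved. \qed

\medskip

\no {\it Remark:} Real analyticity was needed only for Theorem~\ref{DP}. Continuity near $p$ holds, with the same
proof, when $M$ and $M'$ are $C^\infty$ hypersurfaces of finite type.

\end{document}
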